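# A short proof of stability for the Loomis–Whitney and Uniform Cover inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis, Friedgut, Kindler and Yehudayoff proved that a finite subset of $\mathbb Z^d$ which nearly attains equality in the Uniform Cover inequality is close to a box. We give a short, self-contained proof by induction on the dimension. The inductive step compares the set with the product of the slice and the line through a random point, using one union bound. The constant improves from $4d^2+64d$ to $4d$. For the Loomis–Whitney inequality the proof uses no entropy and gives the optimal order of dependence on $d$. This proves the Loomis–Whitney case of a conjecture of the same authors.

## 1. Introduction

A *box* is a Cartesian product of finite subsets of $\mathbb Z$. For $g\subseteq[d]=\{1,\dots,d\}$, let $\pi_g$ be the projection onto the coordinates in $g$. For $d\ge2$ and a family $\mathcal G$ of subsets of $[d]$, put
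$$
m=\min_{j}\,|\{g\in\mathcal G: j\in g\}|,\qquad
\sigma=\min_{i\ne j}\,|\{g\in\mathcal G: j\in g,\ i\notin g\}|.
$$
If $\sigma>0$, put $\rho=m/\sigma$, and note that $\rho\ge1$.

The Uniform Cover inequality [2, 3] states that $|S|^m\le\prod_{g\in\mathcal G}|\pi_g(S)|$ for every finite $S\subset\mathbb Z^d$. Taking $\mathcal G$ to be all sets of size $d-1$ gives the Loomis–Whitney inequality [11], for which $m=\rho=d-1$. We prove the following stability theorem.

**Theorem 1.** *Let $d\ge2$ and $\varepsilon\ge0$, and let $\mathcal G$ be a family of subsets of $[d]$ with $m,\sigma>0$. If a finite set $S\subset\mathbb Z^d$ satisfies*
$$
|S|\ge(1-\varepsilon)\Big(\prod_{g\in\mathcal G}|\pi_g(S)|\Big)^{1/m},
$$
*then there is a box $B$ with $|S\triangle B|\le 4d\,\rho\,\varepsilon\,|S|$.*

For the Loomis–Whitney inequality the factor $\rho=d-1$ can be dropped.

**Theorem 2.** *Let $d\ge2$ and $\varepsilon\ge0$. If a finite set $S\subset\mathbb Z^d$ satisfies*
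$$
|S|\ge(1-\varepsilon)\Big(\prod_{i=1}^d|\pi_{[d]\setminus\{i\}}(S)|\Big)^{1/(d-1)},
$$
*then there is a box $B$ with $|S\triangle B|\le4d\,\varepsilon\,|S|$. The constant $4d$ cannot be replaced by any number smaller than $d-1$.*

### Previous results

Theorem 1, with $4d^2+64d$ in place of $4d$, is the main theorem of Ellis, Friedgut, Kindler and Yehudayoff [6, Theorem 1]. In the setting of Theorem 2 their constant is $(d-1)(4d^2+64d)$ [6, Corollary 3]. Their proof has four stages.

1. The chain rule bounds the mutual information between each coordinate of a uniform point of $S$ and the remaining coordinates.
2. The *hole-weight*, which is the mass that a product of marginals places outside $S$, is bounded by a Kullback–Leibler divergence.
3. In each direction, an iterative trimming process repeatedly discards small fibres. The mass lost over all rounds is charged to the hole-weight.
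4. With the trimming parameter set to $1/d$, the surviving sets are assembled into a box. The error is controlled by a pointwise bound on the product of the marginals, a second use of stage 2, and a telescoping identity for divergences.

Jakhar, Kurri, Chillara and Prabhakaran [9] extended stage 1 to submodular functions. Kovač and Rogers [10, Section 6] derived a qualitative form of Loomis–Whitney stability, with error $o(1)$ as $\varepsilon\to0$, from the stability of Hölder's inequality and a slicing argument. To my knowledge, the proof in [6] is the simplest previous proof of the full theorem, and its constants were the best known.

### What is new

We replace stages 2–4 by one counting induction, Proposition 3. It needs no trimming, thresholds or divergences, and it loses nothing with the dimension. Theorem 2 follows from it by Jensen's inequality.

For general $\mathcal G$ we also need Lemma 4. This is a compact variant of stage 1, and its idea is that of [6, Lemma 9]. We prove it in full. No result of [6] is assumed, nor is the Uniform Cover inequality itself.

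It is conjectured in [6, Section 5] that the factor $4d$ in Theorem 1 can be replaced by an absolute constant. Since $4d\le8(d-1)$, Theorem 2 proves this for the Loomis–Whitney family. We do not prove the conjecture for general $\mathcal G$.

## 2. Finding the box

Logarithms are natural. Both theorems are trivial for the empty set, so let $S\subset\mathbb Z^d$ be finite and nonempty. Let $X$ be a uniformly random point of $S$. For $x\in S$, let $\ell_i(x)$ be the number of points of $S$ on the line through $x$ in coordinate direction $i$. Define
$$
\beta(S)=\min_{B\text{ a box}}\frac{|S\triangle B|}{|S|},
\qquad
D(S)=\mathbb E\log\frac{|S|}{\ell_1(X)\cdots\ell_d(X)}.
$$
Taking $B$ to be a single point of $S$ shows that $\beta(S)\le1$.

**Proposition 3.** *For every $d\ge1$ and every finite nonempty $S\subset\mathbb Z^d$, we have $\beta(S)\le4D(S)$.*

*Proof.* We use induction on $d$. For $d=1$ both sides vanish. Let $d\ge2$ and $n=|S|$. Write $X=(U,T)\in\mathbb Z^{d-1}\times\mathbb Z$, and define
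$$
S_t=\{u:(u,t)\in S\},\qquad L_u=\{t:(u,t)\in S\}.
$$
Let $R=S_T\times L_U$ be the product of the slice and the line through $X$, and put $h=1-\mathbb E|R|/n$.

Let $X'=(U',T')$ be an independent copy of $X$. Then
$$
\mathbb P\big((U',T)\in S\big)=\mathbb P\big((U,T')\in S\big)
=\sum_{(u,t)\in S}\frac{|L_u|}{n}\cdot\frac{|S_t|}{n}
=\frac{\mathbb E|R|}{n}=1-h.
$$
The point $X'$ lies in $R$ exactly when both of these events occur, so $\mathbb P(X'\notin R)\le2h$. Since $|R\setminus S|=|S\setminus R|+|R|-n$, we get
$$
\mathbb E|S\setminus R|\le2hn,\qquad \mathbb E|R\setminus S|\le hn. \tag{1}
$$

Let $B'\subset\mathbb Z^{d-1}$ be a box closest to $S_T$. The box $B=B'\times L_U$ satisfies
$$
|R\triangle B|=\beta(S_T)\,|R|\le\beta(S_T)\,n+|R\setminus S|,
$$
because $|R|\le n+|R\setminus S|$ and $\beta(S_T)\le1$. Hence
$$
\beta(S)\,n\le|S\triangle R|+|R\triangle B|
\le|S\setminus R|+2|R\setminus S|+\beta(S_T)\,n.
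$$
Taking expectations, and using (1) and the induction hypothesis, gives
$$
\beta(S)\le4h+4\,\mathbb E\,D(S_T). \tag{2}
$$

Since $1-s\le\log(1/s)$ for $s>0$, and $|R|=|S_T|\,\ell_d(X)$, we have
$$
h\le\mathbb E\log\frac{n}{|S_T|\,\ell_d(X)}.
$$
Given $T$, the point $U$ is uniform on $S_T$, and the lines through $X$ in the first $d-1$ directions lie in that slice. Therefore
$$
\mathbb E\,D(S_T)=\mathbb E\log\frac{|S_T|}{\ell_1(X)\cdots\ell_{d-1}(X)}.
$$
The last two right-hand sides add up to $D(S)$, so (2) completes the induction. ∎

## 3. Proof of Theorem 1

We use the following standard properties of Shannon entropy $H$ [4, Chapter 2].

- The chain rule holds: $H(Y,Z)=H(Y)+H(Z\mid Y)$.
- Conditional entropy is nonnegative, and further conditioning does not increase it.
- A variable with $k$ possible values has entropy at most $\log k$, with equality if it is uniform.

Write $X_g=\pi_g(X)$ and $X_{-i}=X_{[d]\setminus\{i\}}$.

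**Lemma 4.** *Put $\Lambda=\sum_{g\in\mathcal G}\log|\pi_g(S)|-m\log|S|$. Then $\sigma D(S)\le(d-1)\Lambda$.*

*Proof.* Let $a_j=H(X_j\mid X_{[j-1]})\ge0$, so that $\sum_ja_j=H(X)=\log|S|$. Given $X_{-i}$, the coordinate $X_i$ is uniform on $\ell_i(X)$ values, so $H(X_i\mid X_{-i})=\mathbb E\log\ell_i(X)$. Thus
$$
D(S)=\sum_{i=1}^d\delta_i,\qquad\text{where }\ \delta_i=a_i-H(X_i\mid X_{-i}).
$$
As $\delta_d=0$, it suffices to show that $\sigma\delta_i\le\Lambda$ for each $i$.

Fix $i$. For $j\ne i$ let $c_j=H(X_j\mid X_{[j-1]\setminus\{i\}})\ge a_j$. By the chain rule,
$$
\sum_{j\ne i}(c_j-a_j)=H(X_{-i})-H(X)+a_i=\delta_i.
$$
Also, for every $g\in\mathcal G$,
$$
\log|\pi_g(S)|\ge H(X_g)=\sum_{j\in g}H(X_j\mid X_{g\cap[j-1]}).
$$
The $j$th term here is always at least $a_j$, and it is at least $c_j$ if $i\notin g$. Summing over $g$ and using the definitions of $m$ and $\sigma$, we obtain
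$$
\sum_{g\in\mathcal G}\log|\pi_g(S)|
\ \ge\ \sum_{g\in\mathcal G}\sum_{j\in g}a_j+\sum_{\substack{g\in\mathcal G\\ i\notin g}}\sum_{j\in g}(c_j-a_j)
\ \ge\ m\log|S|+\sigma\delta_i.
$$
This is the required inequality. ∎

*Proof of Theorem 1.* Since $\beta(S)\le1\le\rho$, we may assume $\varepsilon<1/d$. Then
$$
(d-1)\log\frac1{1-\varepsilon}\le\frac{(d-1)\varepsilon}{1-\varepsilon}\le d\varepsilon. \tag{3}
$$
The hypothesis says that $\Lambda\le m\log\frac1{1-\varepsilon}$. By Proposition 3, Lemma 4 and (3),
$$
\beta(S)\le4D(S)\le\frac{4(d-1)\Lambda}{\sigma}\le4d\rho\varepsilon,
$$
as claimed. ∎

## 4. Proof of Theorem 2

We may again assume $\varepsilon<1/d$. Each line in direction $i$ that meets $S$ contributes exactly $1$ to $\sum_{x\in S}1/\ell_i(x)$. Hence
$$
\mathbb E\,\frac1{\ell_i(X)}=\frac{|\pi_{[d]\setminus\{i\}}(S)|}{|S|}.
$$
By Jensen's inequality, the hypothesis and (3),
$$
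D(S)\le\log|S|+\sum_{i=1}^d\log\frac{|\pi_{[d]\setminus\{i\}}(S)|}{|S|}
\le(d-1)\log\frac1{1-\varepsilon}\le d\varepsilon.
$$
Proposition 3 now gives $\beta(S)\le4d\varepsilon$.

For the lower bound, let $k\ge2$ and
$$
S=\big([k]^2\setminus\{(1,1)\}\big)\times\{0\}^{d-2}.
$$
Two of the $d$ projections have size $k$, and the others have size $|S|=k^2-1$. So the hypothesis holds with equality for the $\varepsilon\in(0,1)$ defined by $(1-\varepsilon)^{d-1}=|S|/(|S|+1)$. This $\varepsilon$ satisfies
$$
(d-1)\varepsilon\le(d-1)\log\frac1{1-\varepsilon}=\log\Big(1+\frac1{|S|}\Big)\le\frac1{|S|}.
$$
Since $S$ is not a box, every box $B$ has $|S\triangle B|\ge1\ge(d-1)\varepsilon|S|$. ∎

## 5. Remarks

**Weights.** Give each $g\in\mathcal G$ a weight $w(g)\ge0$. Define $m$ and $\sigma$ by total weights instead of counts, and replace $|\pi_g(S)|$ by $|\pi_g(S)|^{w(g)}$. Then Theorem 1 still holds (compare [6, Theorem 4]). The only change to the proof is that the sums over $g$ in Lemma 4 are weighted.

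**Origins of the ingredients.** The quantity $D(S)$ is Han's dual total correlation [8] of the coordinates of $X$. See Austin [1] for its chain rules and for structure theorems in the transportation metric.

The number $h$ is the hole-weight of [6] for the splitting $\mathbb Z^{d-1}\times\mathbb Z$, and our logarithmic bound on it is the two-block case of [6, Claim 10]. The estimate (1) is what makes trimming unnecessary. It gives $\mathbb E|S\triangle R|\le3h|S|$, which recovers the rectangle lemma [6, Lemma 14] with $3$ in place of $20$.

Reading a global structure off a random point is a familiar device, as in dependent random choice [7] and direct sum testing [5]. Peeling off one factor at a time also appears in Soleimanifar and Wright's analysis of the quantum product test [13]. Lemma 4, like [6, Lemma 9], follows the Llewellyn–Radhakrishnan proof of Shearer's lemma [12].
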